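\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Limits of permutation sequences by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio proved that the limits of
convergent sequences of growing permutations are exactly the measurable
families of distribution functions on $[0,1]$ whose average is the uniform
one. We give a short, self-contained proof. Both directions follow from one
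counting lemma, in which a lower bound suffices because densities add up to
one. The limit function is read off from weak limits in $L^2[0,1]$, and the
approximating permutations are obtained by rounding. The proof uses no weak
convergence of measures, no disintegration theorem, no regularity lemma and
no law of large numbers.
\end{abstract}

\maketitle

\section{Introduction}

We write $S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, and
$|\sigma|=n$ for the \emph{length} of $\sigma\in S_n$. A finite set $P$ in the
plane is \emph{generic} if no two of its points lie on a common horizontal or
vertical line. Such a set \emph{forms} the permutation $\pi(P)$ that maps $i$
to $j$ when the $i$th point from the left is the $j$th point from the bottom.
For instance, $\sigma\in S_n$ is formed by its \emph{diagram}
$\{(i/n,\sigma(i)/n):i\in[n]\}$.

The purpose of this paper is to simplify the proof of the main theorem of
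Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HKMRS}, which does for
permutations what Lov\'asz and Szegedy~\cite{LS} did for dense graphs. We
first recall the notions from~\cite{HKMRS} that enter its statement.

\begin{definition}[Subpermutation density]
Let $\tau\in S_k$ and $\sigma\in S_n$. If $k\le n$, the \emph{density}
$t(\tau,\sigma)$ is the proportion of the $k$-subsets of the diagram of
$\sigma$ that form $\tau$; otherwise it is $0$. A sequence
$(\sigma_n)_{n\in\N}$ of permutations is \emph{convergent} if
$\lim_n t(\tau,\sigma_n)$ exists for each permutation $\tau$.
\end{definition}

Clearly, any generic set that forms $\sigma$ may replace the diagram here.

\begin{definition}[Limit permutation]\label{def:limit}
A Lebesgue measurable function $Z\colon[0,1]^2\to[0,1]$ is a \emph{limit
permutation} if
\begin{itemize}
\item[(a)] each $Z(x,\cdot)$ is a cumulative distribution function (cdf),
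that is, it is non-decreasing and right-continuous, with $Z(x,1)=1$;
\item[(b)] $\int_0^1Z(x,y)\,dx=y$ for all $y\in[0,1]$.
\end{itemize}
\end{definition}

\begin{definition}[$Z$-random permutation]\label{def:random}
Let $X$ be uniform on $[0,1]$ and, given $X$, let $Y$ have cdf $Z(X,\cdot)$.
Denote the law of $(X,Y)$ by $\mu_Z$. The \emph{$Z$-random permutation}
$\sigma(k,Z)$ is the permutation formed by $k$ independent points with law
$\mu_Z$. For $\tau\in S_k$, put $t(\tau,Z)=\Prob(\sigma(k,Z)=\tau)$. We write
$\sigma_n\to Z$ if $|\sigma_n|\to\infty$ and $t(\tau,\sigma_n)\to t(\tau,Z)$
for each permutation~$\tau$.
\end{definition}

Condition~(b) says that $Y$ is also uniform, so the $k$ points are generic
with probability one. The following is Theorem~1.6 of~\cite{HKMRS}.

\begin{theorem}[Main result]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] If $(\sigma_n)_{n\in\N}$ is convergent and $|\sigma_n|\to\infty$,
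then $\sigma_n\to Z$ for some limit permutation~$Z$.
\item[(ii)] For each limit permutation $Z$ there are permutations $\sigma_n$
with $\sigma_n\to Z$.
\end{itemize}
\end{theorem}

For completeness, we also include a short proof that the limit is unique
\cite[Theorem~1.7]{HKMRS}. It plays no part in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unique}
Let $Z_1$ and $Z_2$ be limit permutations, and suppose that
$\sigma_n\to Z_1$. Then $\sigma_n\to Z_2$ if and only if
$Z_1(x,\cdot)\equiv Z_2(x,\cdot)$ for almost every $x$.
\end{theorem}

Several routes to Theorem~\ref{thm:main} are known. Hoppen, Kohayakawa,
Moreira and Sampaio~\cite{HKMS} use a weak regularity lemma. H\`an, Kiwi and
Pavez-Sign\'e~\cite{HKP} derive the existence of the measure $\mu_Z$, now
called a \emph{permuton}, from their limit theory for words. The shortest
proofs we know follow~\cite{HKMRS} and use weak convergence of measures; see
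the sketches of Kr\'al' and Pikhurko~\cite{KP} and of Gr\"ubel~\cite{Gr}, and
the streamlined account of Borga, F\'eray and Winkler~\cite[Section~2]{BFW}.
That route has four steps. Prokhorov's theorem gives a limit measure. Weak
convergence of product measures, with the Portmanteau or the mapping theorem,
gives the convergence of densities (a step also found by Presutti and
Stromquist~\cite{PS}). A disintegration turns the measure into the function
$Z$; accounts that state the theorem for measures leave this step out.
Finally, part~(ii) is proved by showing that the densities in $\sigma(n,Z)$
concentrate, for instance by the strong law for $U$-statistics.

Our proof replaces these steps as follows.
\begin{itemize}
\item One weak limit in $L^2[0,1]$ takes the place of both Prokhorov's theorem
and the disintegration. It produces $Z$ directly, and no limit measure has to
be constructed first. This is our only analytic tool beyond basic integration,
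and its proof is a few lines long.
\item A one-sided count in a grid gives the convergence of densities. It
applies to finite point sets as they are, so permutations need not be smoothed
into measures, nor points moved to their ranks.
\item The same count reduces part~(ii) to rounding finitely many numbers up.
\end{itemize}

The individual devices are classical, and our contribution is the way they are
combined. The step functions in Section~\ref{sec:main} are essentially those
of~\cite{HKMS}, and they may be viewed as binary words, as studied
in~\cite{HKP}. Taking their weak limits is the idea behind Young measures
(see~\cite{Pe}). The infimum over a countable set of levels comes from the
usual proof of Helly's selection theorem, and it also appears in the appendix
of~\cite{HKMRS}. The count is a finite form of the approximation of open sets
from inside by boxes, familiar from the theory of weak
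convergence~\cite[Section~2]{Bi}. Far more accurate approximations than those
in our proof of~(ii) were obtained by Maga~\cite{Ma} using discrepancy theory.

Section~\ref{sec:prelim} fixes notation and states the compactness fact that
we need. The counting lemma is proved in Section~\ref{sec:count}, and the two
theorems in Section~\ref{sec:main}. The appendix recalls the textbook proof of
the compactness fact.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic squares}
For $m\ge0$, let $\cQ_m$ be the partition of $(0,1]^2$ into $4^m$ squares
$(a,b]\times(c,d]$ of side $2^{-m}$. We call these \emph{dyadic squares}. Let
$D$ be the set of dyadic rationals in $[0,1]$. For a limit permutation $Z$,
Definition~\ref{def:random} gives
\begin{equation}\label{eq:mass}
\mu_Z\big((a,b]\times(c,d]\big)=\int_a^b\big(Z(x,d)-Z(x,c)\big)\,dx .
\end{equation}
In particular, each row and each column of the grid $\cQ_m$ has measure
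$2^{-m}$.

\subsection{Weak limits of bounded functions}
The next statement is the weak sequential compactness of the unit ball of
$L^2[0,1]$, applied to countably many sequences at once.

\begin{lemma}\label{lem:weak}
Let $f_{n,r}\colon[0,1]\to[0,1]$ be measurable for all $n\in\N$ and $r\in D$.
Then there are Borel functions $f_r\colon[0,1]\to[0,1]$ and a subsequence of
the indices $n$ along which
\[
\int_Bf_{n,r}\longrightarrow\int_Bf_r
\qquad\text{for all $r\in D$ and all Borel sets $B\subseteq[0,1]$.}
\]
\end{lemma}

\section{Dyadic squares and subpermutation densities}\label{sec:count}

In this section we show that, in order to prove convergence to $Z$, it is
enough to count points in dyadic squares.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $Z$ be a limit permutation, and let $P_n\subseteq(0,1]^2$ be generic sets
such that $|P_n|\to\infty$ and
\begin{equation}\label{eq:squares}
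\frac{|P_n\cap Q|}{|P_n|}\longrightarrow\mu_Z(Q)
\qquad\text{for every dyadic square $Q$.}
\end{equation}
Then $\pi(P_n)\to Z$.
\end{lemma}

\begin{proof}
Write $\sigma_n=\pi(P_n)$, and fix $\tau\in S_k$ and $m\ge0$. Let $\cT$ be the
family of all $k$-sets of squares of $\cQ_m$ that lie in distinct rows and
distinct columns and whose centres form~$\tau$. If $T\in\cT$, then any choice
of one point from each square of $T$ forms $\tau$ as well. Since
$\binom{|P_n|}{k}\le|P_n|^k/k!$, for $|P_n|\ge k$ we get
\[
t(\tau,\sigma_n)\ \ge\ k!\sum_{T\in\cT}\prod_{Q\in T}\frac{|P_n\cap Q|}{|P_n|}
\ \longrightarrow\ k!\sum_{T\in\cT}\prod_{Q\in T}\mu_Z(Q).
\]
The last expression is the probability that $k$ independent points with law
$\mu_Z$ form $\tau$ and lie in distinct rows and distinct columns. Two given
points share a row with probability $2^{-m}$, and likewise a column, so this
probability is at least $t(\tau,Z)-k^22^{-m}$. As $m$ is arbitrary,
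\[
\liminf_n t(\tau,\sigma_n)\ge t(\tau,Z)\qquad\text{for all $\tau\in S_k$.}
\]
The densities of the members of $S_k$ add up to $1$, both in $Z$ and in
$\sigma_n$ for large $n$. Hence
\[
\limsup_n t(\tau,\sigma_n)\le1-\sum_{\rho\in S_k\setminus\{\tau\}}t(\rho,Z)
=t(\tau,Z).\qedhere
\]
\end{proof}

\section{Limits of permutation sequences}\label{sec:main}

\subsection{Proof of the main theorem}
By Lemma~\ref{lem:count}, it remains to arrange~\eqref{eq:squares}. In
part~(i) the point sets are given and we find $Z$; in part~(ii) it is the
other way round.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $P_n$ be the diagram of $\sigma_n$ and write $N=|\sigma_n|$. For $r\in D$,
let $f_{n,r}$ be the indicator function of the union of the intervals
$I_i=\big(\frac{i-1}{N},\frac iN\big]$ with $\sigma_n(i)\le rN$. Then
$f_{n,r}\le f_{n,s}$ for $r\le s$, and
$\int_0^1f_{n,r}=\lfloor rN\rfloor/N$. Since all densities converge, it
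suffices to prove $\sigma_n\to Z$ along a subsequence. Pass to the one given
by Lemma~\ref{lem:weak}. The limits satisfy $\int_Bf_r\le\int_Bf_s$ for
$r\le s$ and all Borel sets $B$, so
\begin{equation}\label{eq:levels}
f_r\le f_s\ \text{ a.e. for $r\le s$},\qquad\text{and}\qquad\int_0^1f_r=r .
\end{equation}
With the convention $\inf\emptyset=1$, define
\[
Z(x,y)=\inf\{f_s(x):s\in D,\ s>y\}.
\]

We check that $Z$ is a limit permutation. It is Borel, because $D$ is
countable. For every $x$, the function $Z(x,\cdot)$ is non-decreasing and
$Z(x,1)=1$. It is right-continuous, because each $s>y$ also exceeds all $y'$
close enough to $y$. This proves~(a). If $r,s\in D$ and $r\le y<s$, then
\eqref{eq:levels} gives $f_r\le Z(\cdot,y)\le f_s$ a.e., and so
$r\le\int_0^1Z(x,y)\,dx\le s$. Since $D$ is dense, this proves~(b) for $y<1$,
and the case $y=1$ is trivial. Moreover, for $r\in D$ we have
$f_r\le Z(\cdot,r)$ a.e., and both sides have integral $r$. Thus
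$f_r=Z(\cdot,r)$ a.e.

Now let $Q=(a,b]\times(c,d]$ be a dyadic square. Then
\[
\frac{|P_n\cap Q|}{N}=\int_a^b(f_{n,d}-f_{n,c})+O(1/N)
\ \longrightarrow\ \int_a^b(f_d-f_c)\stackrel{\eqref{eq:mass}}{=}\mu_Z(Q).
\]
Indeed, the point $(i/N,\sigma_n(i)/N)$ contributes to the left-hand side
exactly what $I_i$ contributes to the first integral, except for the at most
two indices $i$ for which $I_i$ contains $a$ or~$b$. By Lemma~\ref{lem:count},
$\sigma_n\to Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Put $\lceil8^n\mu_Z(Q)\rceil$ points in each square $Q\in\cQ_n$, in such a way
that the resulting set $P_n$ is generic. Any dyadic square $R$ is, for large
$n$, a union of at most $4^n$ members of $\cQ_n$, and then
\[
\mu_Z(R)\le8^{-n}|P_n\cap R|\le\mu_Z(R)+2^{-n}.
\]
The case $R=(0,1]^2$ gives $8^{-n}|P_n|\to1$. Hence \eqref{eq:squares} holds,
and $\pi(P_n)\to Z$ by Lemma~\ref{lem:count}.
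\end{proof}

\begin{remark}
The proof of~(ii) in~\cite{HKMRS} also shows that $\sigma(n,Z)\to Z$ almost
surely. This too follows from Lemma~\ref{lem:count}. If $P_n$ consists of the
first $n$ terms of an independent sequence with law $\mu_Z$, then
\eqref{eq:squares} holds almost surely, by the strong law for coin tossing
applied to each of the countably many dyadic squares.
\end{remark}

\subsection{Uniqueness of the limit}
As in~\cite[Lemma~5.1]{HKMRS}, we recover $Z$ from the ranks of a large
sample.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If $Z_1(x,\cdot)\equiv Z_2(x,\cdot)$ for almost every $x$, then
$\mu_{Z_1}=\mu_{Z_2}$, so $Z_1$ and $Z_2$ have the same densities.

For the converse, let $Z$ be a limit permutation and let
$(X_1,Y_1),\dots,(X_k,Y_k)$ be independent with law $\mu_Z$. Let $U_k$ be the
number of $j\in[k]$ with $X_j\le X_1$, and $V_k$ the number with $Y_j\le Y_1$.
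By symmetry, $(U_k/k,V_k/k)$ is distributed as a uniformly chosen point of the
diagram of $\sigma(k,Z)$, so its law is determined by the densities
$t(\tau,Z)$. Given $(X_1,Y_1)$, the variables $U_k-1$ and $V_k-1$ are
binomial, with $k-1$ trials and success probabilities $X_1$ and $Y_1$. By
Chebyshev's inequality, $(U_k/k,V_k/k)\to(X_1,Y_1)$ in probability. As $X_1$
and $Y_1$ have no atoms,
\[
\Prob(U_k\le xk,\ V_k\le yk)\longrightarrow\Prob(X_1\le x,\ Y_1\le y)
=\int_0^xZ(u,y)\,du\qquad\text{for all $x,y\in[0,1]$.}
\]
If $Z_1$ and $Z_2$ have the same densities, it follows that
$Z_1(\cdot,y)=Z_2(\cdot,y)$ a.e.\ for each $y$. Thus, for almost every $x$,
the functions $Z_1(x,\cdot)$ and $Z_2(x,\cdot)$ agree on $D$, and by
right-continuity they agree on $[0,1]$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:weak}}

Let $(e_j)_{j\in\N}$ be an orthonormal basis of the real space $L^2[0,1]$. The
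numbers $\langle f_{n,r},e_j\rangle$ lie in $[-1,1]$, so by a diagonal argument
we may assume that they converge to some $c_{r,j}$ for all $r$ and~$j$.
Bessel's inequality gives $\sum_{j\le J}c_{r,j}^2\le1$ for every $J$, so
$f_r=\sum_jc_{r,j}e_j$ lies in $L^2[0,1]$ and has norm at most~$1$. We have
$\langle f_{n,r}-f_r,h\rangle\to0$ for every finite linear combination $h$ of
the~$e_j$. These combinations are dense and $\|f_{n,r}-f_r\|_2\le2$, so the
same holds for all $h\in L^2[0,1]$, and in particular for the indicator of a
Borel set~$B$. Finally, this convergence gives $0\le\int_Bf_r\le\int_B1$ for
all $B$. Hence $0\le f_r\le1$ a.e., and $f_r$ has a Borel representative with
values in $[0,1]$.\qed

\end{document}
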